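\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndIf}
\algtext*{EndWhile}
\floatname{algorithm}{Procedure}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\df}{d_{\mathrm{f}}}
\newcommand{\HVD}{\mathrm{HVD}}
\newcommand{\FVD}{\mathrm{FVD}}
\newcommand{\freg}{\mathrm{freg}}
\newcommand{\hreg}{\mathrm{hreg}}
\newcommand{\fskel}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}

\title{A Simple Divide-and-Conquer Algorithm for the Hausdorff Voronoi Diagram
of Non-crossing Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hausdorff Voronoi diagram assigns each point of the plane to the cluster
whose farthest point is closest to it. Cheilaris, Khramtcova, Langerman and
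Papadopoulou showed that, for $k$ non-crossing clusters with $n$ points in
total, it can be built in expected $O(n\log n\log k)$ time and expected $O(n)$
space. We give a short proof of their theorem, with the space bound holding in
the worst case. The algorithm splits the clusters into two random halves and
merges the two diagrams. Every component of the merge curve meets one of $O(n)$
segments and rays that are fixed in advance, and along each of these the search
for the curve takes at most four steps in expectation. The only geometric data
structures are static ones, for point location and for intersecting a line with
a convex polyhedron.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{cluster} is a finite non-empty set of points in the plane. The distance
from a point $x$ to a cluster $C$ is $\df(x,C)=\max_{c\in C}|x-c|$, the radius
of the smallest disk centered at $x$ that contains $C$. The \emph{Hausdorff
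Voronoi diagram} of a family of pairwise disjoint clusters subdivides the plane
according to the nearest cluster under this distance. Only the convex hull
vertices of a cluster affect $\df$, so we take each cluster to consist of these
vertices. We write $k$ for the number of clusters and $n$ for the total number
of points. The main application of the diagram is in estimating the sensitivity
of VLSI layouts to manufacturing defects~\cite{P04}.

\subsection{Previous Work}

Edelsbrunner, Guibas and Sharir~\cite{EGS89} introduced the diagram and
constructed it in near-quadratic time. Its size can be quadratic, but
Papadopoulou and Lee~\cite{PL04} proved that it is $O(n)$ when every pair of
clusters satisfies the following condition.

\begin{definition}
\label{def:noncrossing}
Clusters $P$ and $Q$ are \emph{non-crossing} if at most two edges of
$\conv(P\cup Q)$ join a point of $P$ to a point of $Q$.
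\end{definition}

The plane sweep of~\cite{P04} and the divide-and-conquer algorithm
of~\cite{PL04} may take quadratic time even on such input. The obstacle to
divide and conquer is that the merge curve can have many components, and a
starting point must be found on each. Dehne, Maheshwari and Taylor~\cite{DMT06}
treated this as a search among red--blue edge intersections. Iacono, Khramtcova
and Langerman~\cite{IKL17} improved that search and obtained deterministic
$O(n\log^3 n)$ time.

Cheilaris, Khramtcova, Langerman and Papadopoulou~\cite{CKLP16} achieved
expected $O(n\log n\log k)$ time and expected $O(n)$ space by randomized
incremental construction. They maintain a dynamic hierarchy of diagrams, which
needs special walks and extra links for regions that vanish. They bound the
number of updates by the Clarkson--Shor technique~\cite{CS89}. The simplest
earlier proof that we know is due to Arseneva and Papadopoulou~\cite{AP19}, who
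replace the hierarchy with a conflict graph and obtain expected
$O(n\log n+k\log n\log k)$ time and $O(n)$ space. Their proof builds on the
update analysis and segment queries of~\cite{CKLP16}, and on the region
structure and tracing of~\cite{P04,PL04}.

Splitting the sites at random was used by Setter, Sharir and
Halperin~\cite{SSH10}, who bound the expected size of the overlay of the two
resulting diagrams. For clusters this overlay is too large, since the farthest
Voronoi diagrams of just two clusters can cross quadratically many times.

\subsection{Our Contribution}

We prove the theorem of~\cite{CKLP16} with the merge scheme of Shamos and
Hoey~\cite{SH75}, applied to two random halves. Each cluster is given a few
\emph{tracks}: the edges of its farthest Voronoi diagram and one horizontal ray.
The starting points are then supplied by two observations.
\begin{itemize}
\item Every component of the merge curve contains an endpoint of the part of
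some track on which that track's cluster is nearest (Lemma~\ref{lem:start}).
\item During a merge, this part can be updated by cutting off its ends one
cluster at a time. The expected number of cuts is at most four
(Lemma~\ref{lem:trim}).
\end{itemize}
No diagram is updated dynamically, and there is no hierarchy, conflict graph or
count of configurations. Empty regions require no treatment. We assume no
earlier result on Hausdorff diagrams, not even the linear size bound.

Several ingredients are borrowed. Lemmas~\ref{lem:ray}--\ref{lem:size} are known
in substance from~\cite{P04,PL04}, and we reprove them. The cutting step is the
one that~\cite{CKLP16} performs on each level of its hierarchy during parametric
point location, and its analysis is a one-dimensional case of a standard
sampling argument~\cite{CS89,GW01}. The function minimized in
Lemma~\ref{lem:start} is that of Fortune's sweep~\cite{F87}. The spokes used for
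tracing are Kirkpatrick's~\cite{K79}, and they closely resemble the
visibility-based decomposition of~\cite{PL04}.

Section~\ref{sec:prelim} establishes the basic geometry.
Section~\ref{sec:algorithm} gives the algorithm, and Sections~\ref{sec:trim}
and~\ref{sec:trace} give its two subroutines. The theorem is stated and proved
in Section~\ref{sec:analysis}.

\section{Preliminaries}
\label{sec:prelim}

Let $F$ be a family of $k$ pairwise disjoint, pairwise non-crossing clusters
with $n$ points in total. As in~\cite{CKLP16,AP19}, no four points are
cocircular. We rotate the axes slightly so that no two points have the same
abscissa; a suitable angle is found by sorting. We work on the real RAM and read
$\log t$ as $\max\{1,\log_2 t\}$.

For $c\in C$, the region $\freg_C(c)$ consists of the points whose unique
farthest point in $C$ is $c$. These regions form the farthest Voronoi diagram
$\FVD(C)$. Its graph $\fskel(C)$ has fewer than $2|C|$ edges, and is empty if
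$|C|=1$. We say that a cluster $P$ \emph{beats} $C$ at $x$ if
$\df(x,P)<\df(x,C)$.

For a subfamily $G\subseteq F$, put $d_G(x)=\min_{C\in G}\df(x,C)$. A point $c$
of a cluster $C\in G$ is a \emph{contact} of $x$ in $G$ if
\[
|x-c|=\df(x,C)=d_G(x).
\]
The contacts of $x$ are cocircular, so there are one, two or three of them. The
faces, edges and vertices of $\HVD(G)$ are the maximal connected sets of points
with the same one, two and three contacts, respectively. The contact of a face
is its \emph{owner}, and $\hreg_G(c)$ is the union of the faces owned by $c$.
This is the refined diagram of~\cite{CKLP16}, in which the region of each
cluster $C$ is subdivided by $\FVD(C)$.

Each edge lies on the bisector of its two contacts, and each vertex has degree
three. Indeed, at a vertex with contacts $p,q,r$, the bisector of $p$ and $q$
leads into an edge in exactly one direction. If $r$ shares a cluster with $p$ or
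$q$, it is the direction in which $r$ becomes closer than $p$. Otherwise it is
the opposite one.

\begin{lemma}
\label{lem:ray}
Let $x$ and $x'$ lie on a ray from $c\in C$, with $\df(x,C)=|x-c|<|x'-c|$. Then
$x'\in\freg_C(c)$, and every cluster $P\ne C$ with $\df(x,P)\le\df(x,C)$ beats
$C$ at $x'$. In particular, a ray from $c$ meets $\hreg_G(c)$ in an interval.
\end{lemma}

\begin{proof}
Apart from the point $c$, the disk through $c$ centered at $x$ lies in the
interior of the disk through $c$ centered at $x'$.
\end{proof}

\begin{definition}[tracks]
Let $c$ be the rightmost point of $C$. The \emph{left ray} of $C$ is the set of
points $x$ such that $c$ is the rightmost point of the disk with center $x$ and
radius $\df(x,C)$. The \emph{tracks} of $C$ are its left ray and the closed
edges of $\fskel(C)$.
\end{definition}

By Lemma~\ref{lem:ray}, the left ray is indeed a ray, pointing left along the
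horizontal line through $c$. It can be computed in $O(|C|)$ time. A cluster $C$
has at most $2|C|$ tracks, and on each of them $\df(\cdot,C)$ is the distance to
one fixed point of $C$. We orient every track arbitrarily. The next lemma is the
only place where Definition~\ref{def:noncrossing} is used.

\begin{lemma}
\label{lem:side}
Let $y$ lie on a track $e$ of $C$, and let $P\neq C$ satisfy
$\df(y,P)\le\df(y,C)$. Then $P$ beats $C$ at all points of $e$ before $y$, or at
all points of $e$ after $y$.
\end{lemma}

\begin{proof}
For a left ray, apply Lemma~\ref{lem:ray}. Otherwise $e$ lies on the bisector of
two points $a,b\in C$ that are farthest along $e$. Suppose that $P$ fails to
beat $C$ at points $u,v\in e$ on opposite sides of $y$.

Choose $p\in P$ with $|u-p|\ge|u-a|$. The affine function
$x\mapsto|x-p|^2-|x-a|^2$ is non-negative at $u$ and non-positive at $y$. It
cannot vanish at both, because the circles through $a$ centered at $u$ and $y$
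meet only in $a$ and $b$. So it decreases from $u$ to $v$, which means that
$(v-u)\cdot(p-a)>0$. Also $p\notin\conv C$, because the disk through $a$
centered at $u$ contains $C$, and $p$ is neither in $C$ nor interior to that
disk. The same argument at $v$ yields $q\in P\setminus\conv C$ with
$(v-u)\cdot(q-a)<0$.

The disk through $a$ and $b$ centered at $y$ contains $C\cup P$, so $a$ and $b$
are vertices of $\conv(C\cup P)$. The diagonal $ab$ splits this hull into two
polygons, one containing $p$ and the other $q$. Since $p,q\notin\conv C$, each
polygon has a vertex in $P$. Thus the cluster changes at least four times around
the hull, contradicting Definition~\ref{def:noncrossing}.
\end{proof}

Let $I(e,P)$ be the set of points of a track $e$ of $C$ at which $P$ beats $C$.
Along $e$, the function $\df(\cdot,P)^2-\df(\cdot,C)^2$ is a maximum of affine
functions, so $I(e,P)$ is a relatively open interval. By Lemma~\ref{lem:side},
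\begin{equation}
\label{eq:prefix}
I(e,P)\text{ is a prefix or a suffix of }e,
\end{equation}
possibly empty or all of $e$. For $C\in G$, the \emph{live part} of $e$ is the
closed interval
\[
L_G(e)=e\setminus\bigcup_{P\in G\setminus\{C\}}I(e,P).
\]
It consists of the points of $e$ at which $C$ is a nearest cluster of $G$.

\begin{lemma}
\label{lem:size}
If the clusters of $G$ have $m$ points in total, then $\HVD(G)$ has size $O(m)$.
\end{lemma}

\begin{proof}
All vertices have degree three, so by Euler's formula it suffices to count
faces. Take a point $x$ in a face owned by $c\in C$, and walk straight towards
$c$. By Lemma~\ref{lem:ray}, $C$ remains the only nearest cluster as long as $c$
is a farthest point of $C$. If $C=\{c\}$, the walk reaches $c$, so $c$ owns just
one face. Otherwise the walk reaches $\fskel(C)$, and for a suitable $x$ it
misses the vertices of $\fskel(C)$. The face is therefore bounded by an edge of
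$\HVD(G)$ with both contacts in $C$.

By Lemma~\ref{lem:side}, the points of a track at which $C$ is the only nearest
cluster form an interval. So each edge of $\fskel(C)$ contains at most one such
edge of $\HVD(G)$, and there are at most $4m$ faces in all.
\end{proof}

\paragraph{Standard tools.}
We use the following two results, both deterministic.
\begin{itemize}
\item[(T1)] A planar straight-line subdivision of size $m$ can be preprocessed
in $O(m\log m)$ time and $O(m)$ space, so that the face, edge or vertex
containing a query point is found in $O(\log m)$ time~\cite{K83}.
\item[(T2)] The intersection of $m$ halfspaces in $\mathbb{R}^3$ can be
computed~\cite{PM79} and preprocessed~\cite{DK90} in $O(m\log m)$ time and
$O(m)$ space, so that its intersection with a query line is found in $O(\log m)$
time.
\end{itemize}
Before starting, we apply (T2) to the polyhedron
\[
K_P=\{(x,z)\in\mathbb{R}^2\times\mathbb{R} :
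z\ge |p|^2-2p\cdot x\text{ for all }p\in P\}
\]
of every cluster $P$. The boundary of $K_P$ projects to $\FVD(P)$. If
$\df(x,C)=|x-c|$ along a track $e$ of $C$, then $x\in I(e,P)$ exactly when
$(x,\,|c|^2-2c\cdot x)$ is interior to $K_P$. These lifted points are collinear,
so one query computes a non-empty $I(e,P)$ in $O(\log n)$ time.

As is customary, the algorithm clips all planar objects to a square $[-M,M]^2$,
where $M$ is treated symbolically as arbitrarily large. The square contains the
input points, the vertices of all diagrams and the finite endpoints of all live
parts, and it meets every edge. Clipping thus loses no information and
disconnects no connected union of edges and vertices.

\section{A Randomized Divide-and-Conquer Algorithm}
\label{sec:algorithm}

Procedure~\ref{alg:build} computes $\HVD(G)$ together with the live parts of all
tracks of the clusters in $G$. It splits $G$ into a \emph{red} half $R$ and a
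\emph{blue} half $B$. The \emph{merge curve}
\[
\Sigma=\{x : d_R(x)=d_B(x)\}
\]
is the union of the edges and vertices of $\HVD(G)$ that have contacts of both
colors.

\begin{algorithm}[H]
\caption{$\textsc{Build}(G)$}
\label{alg:build}
\begin{algorithmic}[1]
\If{$G=\{C\}$}
  \State \Return $\FVD(C)$, with $L_G(e)=e$ for every track $e$ of $C$.
\EndIf
\State Choose $R\subset G$ with $|R|=\lfloor |G|/2\rfloor$ uniformly at random,
and let $B=G\setminus R$.
\State Call $\textsc{Build}(R)$ and $\textsc{Build}(B)$, and apply (T1) to both
diagrams.
\State Compute $L_G(e)$ for every track $e$ (Section~\ref{sec:trim}).
\State Trace $\Sigma$ from the endpoints of live parts that lie on it
(Section~\ref{sec:trace}).
\State Assemble $\HVD(G)$ from $\Sigma$ and the two diagrams
(Section~\ref{sec:trace}).
\State \Return $\HVD(G)$ and the live parts.
\end{algorithmic}
\end{algorithm}

The following lemma shows that the tracing misses nothing.

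\begin{lemma}
\label{lem:start}
Every connected component $\gamma$ of $\Sigma$ contains an endpoint of $L_G(e)$
for some track $e$ of a cluster in $G$.
\end{lemma}

\begin{proof}
Let $D(x)$ be the disk with center $x=(x_1,x_2)$ and radius $d_G(x)$. Its
rightmost point has abscissa $\varphi(x)=x_1+d_G(x)$. No edge of $\HVD(G)$ is
horizontal, since the input points have distinct abscissae. Hence $\varphi$
tends to $+\infty$ along every unbounded edge, and it attains its minimum over
the closed set $\gamma$ at some point $x$. Let $\rho>0$ be the radius of $D(x)$
and $z$ its rightmost point.

We claim that $x$ lies on a track of one of its nearest clusters. Suppose not.
Then the contacts of $x$ belong to distinct clusters, as otherwise $x$ would lie
on $\fskel(C)$ for a nearest cluster $C$. Moreover $z$ is not a contact, as
otherwise $x$ would lie on the left ray of its cluster. The contacts cut the
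circle $\partial D(x)$ into arcs, two of which have endpoints of different
colors. At least one of these two avoids $z$. Call its endpoints $p$ and $q$,
and let $w$ be the unit vector from $x$ towards its midpoint. Every point $s$ of
the circle outside this arc satisfies
\begin{equation}
\label{eq:arc}
w\cdot(s-x)<w\cdot(p-x)=w\cdot(q-x).
\end{equation}

Now move to $x+tw$ for small $t>0$. The distance to a point $s$ of the circle
changes at the initial rate $-w\cdot(s-x)/\rho$. The points $p$ and $q$ stay
equidistant, and by~\eqref{eq:arc} a third contact, if there is one, becomes
farther than they are. Thus $p$ and $q$ remain contacts and $x+tw\in\gamma$. But
$\varphi$ changes at the initial rate
\[
\frac{w\cdot(z-x)-w\cdot(p-x)}{\rho},
\]
which is negative by~\eqref{eq:arc}. This contradicts the choice of $x$ and
proves the claim.

So $x\in L_G(e)$ for a track $e$ of some cluster $C$. Since $x\in\Sigma$, a
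cluster of the other color is exactly as near to $x$ as $C$ is. By
Lemma~\ref{lem:side}, it beats $C$ on an entire side of $x$ in $e$. Hence $x$ is
an endpoint of $L_G(e)$.
\end{proof}

\section{Trimming the Tracks}
\label{sec:trim}

Procedure~\ref{alg:trim} updates the live part of a track $e$ of a red cluster
$C$. Blue tracks are handled with the colors exchanged.

\begin{algorithm}[H]
\caption{Trimming a track $e$ of a cluster $C\in R$}
\label{alg:trim}
\begin{algorithmic}[1]
\State $L\gets L_R(e)$.
\While{$L\neq\emptyset$ and $L$ has an endpoint $x$ with $d_B(x)<\df(x,C)$}
  \State Let $P$ be a blue cluster nearest to $x$.
  \State $L\gets L\setminus I(e,P)$.
\EndWhile
\State \Return $L$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:trim}
Fix $G$ and a track $e$ of a cluster $C\in G$. Trimming $e$ returns $L_G(e)$.
Over the random split of $G$, the expected number of iterations is at most four,
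and the expected time is $O(\log n)$.
\end{lemma}

\begin{proof}
Call the half that contains $C$ red. Throughout, $L$ is a closed interval that
contains $L_G(e)$. When the loop ends, no blue $I(e,P)$ contains an endpoint of
$L$. By~\eqref{eq:prefix}, none meets $L$ at all, so $L=L_G(e)$. Each loop test
and each iteration takes $O(\log n)$ time, using point location in $\HVD(B)$ and
one query to $K_P$.

Every iteration uses a new blue cluster $P$ such that $I(e,P)$ meets $L_R(e)$.
We count those for which $I(e,P)$ is a prefix of $e$; suffixes are symmetric.
List the clusters of $G\setminus\{C\}$, starting with those that give a prefix,
in order of decreasing prefix length. This list does not depend on the split. If
a prefix $I(e,P)$ meets $L_R(e)$, then no red cluster precedes $P$, because the
prefix of that cluster would contain $I(e,P)$ and be disjoint from $L_R(e)$. So
every cluster we count lies in the initial blue run of the list.

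Condition on the sizes $r$ and $b$ of the red and blue halves, where
$b\le r+1\le 2r$. The other $r-1$ red clusters occupy a uniformly random set of
positions in the list. They cut the $b$ blue clusters into $r$ possibly empty
runs, whose lengths are identically distributed. The initial run therefore has
expected length $b/r\le2$.
\end{proof}

\section{Tracing the Merge Curve}
\label{sec:trace}

\begin{lemma}
\label{lem:trace}
Let the clusters of $G$ have $m$ points in total. Given $\HVD(R)$, $\HVD(B)$ and
all live parts $L_G(e)$, we can compute $\HVD(G)$ in $O(m\log m)$ time and
$O(m)$ space.
\end{lemma}

\begin{proof}
\emph{Cells.} Let $\sigma$ be a clipped face of either diagram, with owner $p$.
By Lemma~\ref{lem:ray}, each ray from $p$ meets $\sigma$ in an interval. Cut
$\sigma$ along the rays through its vertices, and call the cuts \emph{spokes}.
Between two consecutive rays, $\sigma$ has no vertex and is bounded by at most
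two edges. The spokes therefore divide $\sigma$ into convex \emph{cells} with at
most four sides. By Lemma~\ref{lem:size} there are $O(m)$ cells in all. We
compute them by sorting the vertices of each face around its owner, and we apply
(T1) to the red cells and to the blue cells.

\emph{Pieces.} The curve $\Sigma$ meets the cell boundaries in only $O(m)$
points:
\begin{itemize}
\item A point of $\Sigma$ on an edge of $\HVD(R)$ or $\HVD(B)$ has three
contacts in $G$, so it is one of the $O(m)$ vertices of $\HVD(G)$.
\item A spoke contains at most one point of $\Sigma$. By Lemma~\ref{lem:ray},
beyond such a point a cluster of the other color is strictly nearer.
\item Each edge of $\HVD(G)$ meets the boundary of the square at most twice.
\end{itemize}
These points cut $\Sigma$ into \emph{pieces}. In the intersection of a red cell
owned by $p$ and a blue cell owned by $q$, we have $d_R(x)=|x-p|$ and
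$d_B(x)=|x-q|$. So a piece is the bisector of $p$ and $q$ clipped to a pair of
cells, and it is computed from that pair in constant time. A point of $\Sigma$
has at most two contacts of each color and is not itself one of them. It
therefore lies in at most four closed cells of each color. Hence there are
$O(m)$ pieces, and those through a given point are found in $O(\log m)$ time.

\emph{Search.} Test the $O(m)$ endpoints of live parts for membership in
$\Sigma$ by point location. From those that pass, run a graph search through the
pieces, recording the visited pairs of cells in a balanced search tree. By
Lemma~\ref{lem:start}, this finds all of $\Sigma$, and it takes $O(m\log m)$
time.

\emph{Assembly.} Where $d_R<d_B$, the contacts in $G$ are the contacts in $R$,
and symmetrically for $B$. So the edges of $\HVD(G)$ are the edges in $\Sigma$,
the portions of red edges on which $d_R<d_B$, and the portions of blue edges on
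which $d_B<d_R$. Join the pieces of $\Sigma$ across the spokes, and cut each red
or blue edge at the points where $\Sigma$ meets it. On each resulting portion
$d_R-d_B$ has constant sign, so one point location decides whether to keep it.
Finally, link the edges into a subdivision by sorting their endpoints. These
steps also take $O(m\log m)$ time and $O(m)$ space.
\end{proof}

\section{Complexity Analysis}
\label{sec:analysis}

\begin{theorem}
\label{thm:main}
The Hausdorff Voronoi diagram of $k$ non-crossing clusters with $n$ points in
total can be constructed in expected $O(n\log n\log k)$ time and worst-case
$O(n)$ space.
\end{theorem}

\begin{proof}
Building the polyhedra $K_P$, the farthest Voronoi diagrams and the tracks takes
$O(n\log n)$ time and $O(n)$ space. We then call $\textsc{Build}(F)$. It is
correct by induction and Lemmas~\ref{lem:trim} and~\ref{lem:trace}.

Condition on the subfamily $G$ passed to a call, and let its clusters have $m$
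points. They have at most $2m$ tracks. By (T1) and Lemmas~\ref{lem:size},
\ref{lem:trim} and~\ref{lem:trace}, the call takes expected $O(m\log n)$ time
outside its recursive calls. The subfamilies at any one depth of the recursion
are disjoint, so each depth costs expected $O(n\log n)$ time. There are
$O(\log k)$ depths.

A merge uses $O(m)$ space and retains only its output, which has size $O(m)$.
The outputs stored at any moment belong to disjoint subfamilies, so the total
space is $O(n)$ for all random choices.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discus}

Theorem~\ref{thm:main} gives the time bound of~\cite{CKLP16} and makes its space
bound deterministic. It agrees with the time bound of~\cite{AP19} when
$k=\Theta(n)$, but it does not reach that sharper bound when the clusters are
few and large. The gap to the $\Omega(n\log n)$ lower bound also remains. A
merge in expected linear time would close it.

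Randomness enters only through Lemma~\ref{lem:trim}. A deterministic way to trim
all tracks of a merge in $O(m\log n)$ time and $O(m)$ space would therefore give
a deterministic algorithm with the bounds of Theorem~\ref{thm:main}.

\end{document}
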